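\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Oo}{\mathcal O}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bM}{\mathbf M}
\newcommand{\sm}{\wedge}
\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\leftarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\tg}{\rightsquigarrow}

\begin{document}

\title[The Andr\'e--Quillen lifting theorem and its converse]{Optimal exponents in the Andr\'e--Quillen lifting theorem, and a converse}
\author{Claude}
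\date{Autonomous unpublished manuscript}


\begin{abstract}
Kuhn and Pereira showed that a map $f$ of algebras over a spectral operad lifts to stage $2^s$ of the augmentation ideal filtration if it is a composite of $s$ maps that are null on topological Andr\'e--Quillen homology. We show that, when $(p-1)!$ is invertible, each factor that is a co-H-map contributes $p$ in place of $2$. In particular, the suspension of $f$ always lifts to stage $p^s$. These exponents are optimal.

Our main result is a converse. For $E_\infty$ algebras over a field of characteristic $p$, some suspension of a map has such a factorization if and only if some suspension lifts to stage $p^s$. No finiteness or connectivity hypothesis is needed. We also show that the converse fails over some $2$--local ring spectra.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Oo$ be an operad in spectra with $\Oo(0)=*$, and let $R$ be a commutative $S$--algebra. An $\Oo$--algebra $J$ in $R$--modules has an augmentation ideal filtration
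$$ J \simeq J^1 \la J^2 \la J^3 \la \cdots, $$
whose first quotient is the topological Andr\'e--Quillen homology $TQ(J)$ \cite{HH,KP}.

There are then two ways to measure how close a map $f: I \ra J$ is to being null. Its {\em order} $\nu(f)$ is the supremum of those $n$ for which $f$ lifts to $J^n$ up to homotopy. Following \cite{KP}, it has {\em AQ-filtration $s$} if $f \simeq f_s \circ \dots \circ f_1$ with every $TQ(f_i)$ null. The lifting theorem of Kuhn and Pereira \cite[Thm.~1.1]{KP} says that AQ-filtration $s$ implies $\nu(f) \geq 2^s$.

Repeated squaring shows that this bound is attained. One can still ask when a larger exponent is available, and whether a lifting ever forces a factorization. Both answers involve the suspension functor $\Sigma$ of the category of $\Oo$--algebras.

\begin{thm} \label{lifting thm}
Let $p$ be a prime such that $(p-1)!$ is invertible in $\pi_0R$. Let $f = f_s \circ \dots \circ f_1$, with every $TQ(f_i)$ null. If $t$ of the $f_i$ are co-H-maps, then
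$$ \nu(f) \geq 2^{s-t}p^t. $$
In particular, $\nu(\Sigma f) \geq p^s$ for every map $f$ of AQ-filtration $s$.
\end{thm}

The case $t=0$ is the theorem of \cite{KP}. The bound is attained for all $s$ and $t$, and no number of suspensions improves on $p^s$: see Example \ref{sharp ex}. The exponent $p^s$ was found by Kuhn \cite[Thm.~1.2]{K} for the maps of commutative algebras $R \sm \Sigma^\infty\Omega^\infty X(s) \ra R \sm \Sigma^\infty\Omega^\infty X$ coming from an Adams resolution. These are composites of co-H-maps, so Theorem \ref{lifting thm} extends the existence of his liftings to all operads.

Our main theorem says that, with this exponent, the lifting theorem becomes an equivalence. Condition (b) refers to the Adams spectral sequence based on $TQ$, and is explained in \S\ref{adams sec}.

\begin{thm} \label{main thm}
Let $f$ be a map of nonunital $E_\infty$ algebras over a field of characteristic $p>0$, and let $s \geq 1$. The following are equivalent.

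\noindent{\bf (a)} \ $\Sigma^j f$ has AQ-filtration $s$ for some $j$.

\noindent{\bf (b)} \ $\Sigma^j f$ has Adams filtration $s$ for some $j$.

\noindent{\bf (c)} \ $\nu(\Sigma^j f) \geq p^s$ for some $j$.

\noindent{\bf (d)} \ $\nu(\Sigma^j f) > p^{s-1}$ for some $j$.

\noindent More precisely, if $\nu(f) > p^{s-1}$, then $\Sigma^{3s-3}f$ has AQ-filtration $s$.
\end{thm}

Thus, if $\alpha(f)$ denotes the supremum of those $s \geq 0$ for which $f$ has AQ-filtration $s$, the inequality $\nu(f) \geq 2^{\alpha(f)}$ of \cite{KP} is complemented by the formula
$$ \lim_j \nu(\Sigma^j f) = p^{\,\lim_j \alpha(\Sigma^j f)}. $$
We know of no earlier converse to the lifting theorem.

It is easy to see that Theorem \ref{main thm} does not extend to all operads (Example \ref{operad ex}). One might still hope that it holds for $E_\infty$ algebras over every $p$--local $R$. This is also false, for a deeper reason.

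\begin{thm} \label{counter thm}
There is a $2$--local commutative $S$--algebra $R$, and a map $f$ of nonunital $E_\infty$ $R$--algebras with $\nu(f) \geq 4$, such that no suspension of $f$ has AQ-filtration $2$.
\end{thm}

We do not know whether Theorem \ref{main thm} holds over every commutative $H\F_p$--algebra, and we do not claim that $3s-3$ is minimal.

The proof of Theorem \ref{main thm} reduces to a statement about the filtration of a trivial algebra on one generator, Proposition \ref{exterior prop}. For $p=2$, that statement is implicit in Kuhn and McCarty's analysis \cite{KM} of the Goodwillie spectral sequence for $\Sigma^\infty\Omega^\infty\Sigma H\Z$. We prove it at all primes, using the Koszul bases of Priddy \cite{P} and Miller \cite{M}. The filtration of a trivial algebra is also studied by Heuts \cite[\S 13]{H}, in particular in characteristic zero and for the associative operad.

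Section \ref{general sec} contains the results that hold for all $\Oo$ and $R$, including Theorem \ref{lifting thm}. In \S\ref{field sec} we specialize to commutative algebras over a field, prove Theorem \ref{main thm}, and give examples. The proof of Proposition \ref{exterior prop} is postponed to \S\ref{deferred sec}. Theorem \ref{counter thm} is proved in Appendix \ref{app}.

\section{General results about suspensions and liftings} \label{general sec}

\subsection{Our setting}

We work in the $\infty$--category of $\Oo$--algebras in $R$--modules, so all constructions are derived. It is pointed, and its limits and filtered colimits are computed in $R$--modules. When applied to algebras, $\Sigma$ and $\vee$ denote the suspension and coproduct of algebras. We let $\PP_d$ be the free algebra on a class of degree $d$, so that $[\PP_d,J] = \pi_dJ$.

The functor $TQ$ takes values in $R \sm \Oo(1)$--modules and is left adjoint to the trivial algebra functor $z$. We write $h: J \ra ZJ = zTQ(J)$ for the unit. A map $f$ is {\em $TQ$--null} if $TQ(f)$ is null, or equivalently, if $hf$ is null.

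Let $\Oo_m^n$ be the $\Oo$--bimodule that agrees with $\Oo$ in levels $m \leq k < n$ and is trivial elsewhere. As in \cite{KP}, put $J^m_n = B(\Oo_m^n,\Oo,J)$ and $J^m = J^m_\infty$. These functors preserve the zero object and filtered colimits, and they commute with change of rings. We need the following properties.

\begin{prop}[\cite{KP}] \label{KP prop} \mbox{}

\noindent{\bf (a)} \ There are fiber sequences $J^m_n \ra J^l_n \ra J^l_m$ for $l<m<n \leq \infty$. The map $J \simeq J^1 \ra J^1_2$ is $h$, and there are natural equivalences $J^n_{n+1} \simeq zD_nTQ(J)$, where
$$ D_nM = (\Oo(n) \sm_{\Oo(1)^{\sm n}} M^{\sm_R n})_{h\Sigma_n}. $$

\noindent{\bf (b)} \ $\nu(fg) \geq \nu(f)\nu(g)$.

\noindent{\bf (c)} \ If $rm \geq n$, then $(J^m_n)^r \ra J^m_n$ is null.
\end{prop}

Parts (a) and (b) come from \cite[Thms.~3.4 and 3.8]{KP}. By \cite[Thm.~2.10(c)]{KP}, the map in (c) is induced by a map of bimodules $B(\Oo_r^\infty,\Oo,\Oo_m^n) \ra \Oo_m^n$. This is zero, since its source is concentrated in levels at least $rm$.

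By (a), $f$ is $TQ$--null exactly when $\nu(f) \geq 2$.

A functor $F$ that preserves zero objects has assembly maps
$$ \epsilon: \Sigma^jF(X) \ra F(\Sigma^jX). $$
These are natural in $F$ and $X$, and are compatible with iteration and with composition of functors. In particular, $\nu(\Sigma f) \geq \nu(f)$.

\begin{rem} \label{two stage rem}
If there is a fiber sequence $zM \ra J \ra zM'$, then every map into $J$ of AQ-filtration $2$ is null. Indeed, a $TQ$--null map into $J$ lifts to $zM$, and this lift is killed by any further $TQ$--null map.
\end{rem}

\subsection{Lifting co-H-maps}

A co-H-structure on an algebra $I$ is a map $I \ra I \vee I$ that is counital up to homotopy. No coassociativity is assumed. A co-H-map is a map between two such algebras that preserves the comultiplications up to homotopy. Every suspension $\Sigma f$ is an example.

The next proof adapts the familiar use of power maps of co-H-spaces.

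\begin{prop} \label{coH prop}
Suppose $(p-1)!$ is invertible in $\pi_0R$. If $f: I \ra J$ is a $TQ$--null co-H-map, then $\nu(f) \geq p$.
\end{prop}

\begin{proof}
The comultiplication of $I$ gives $[I,X]$ an operation $+$ that is natural in $X$ and has the null map as unit. If $X$ is a loop object, the Eckmann--Hilton argument shows that $+$ is the usual group structure, and that it is abelian.

Let $\Lambda = \Z[1/(p-1)!]$. The groups $[I,zM] = [TQ(I),M]$ are $\Lambda$--modules. By Proposition \ref{KP prop}(a), the five lemma, and induction on $n$, so are the groups $[I,\Omega^jJ^1_n]$ for $j \geq 1$.

Define self maps $\psi_k$ of $I$, and of $J$, by $\psi_0 = *$ and $\psi_{k+1} = \psi_k + \mathrm{id}$. Then $f\psi_k = \psi_kf$, and $TQ(\psi_k)$ is multiplication by $k$. If $n<p$, then $D_n$ carries multiplication by $k$ to multiplication by $k^n$. To see this, note that it is true before passing to homotopy orbits, and that the map to the homotopy orbits is a split epimorphism because $n!$ is invertible.

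We know that $\nu(f) \geq 2$. Suppose that $\nu(f) \geq n$, where $2 \leq n < p$, and consider the exact sequence
$$ [I,\Omega J^1_n] \ra [I,J^n_{n+1}] \xra{i} [I,J^1_{n+1}]. $$
The image $K$ of the first map is a $\Lambda$--submodule. If $i(y) = i(y')$, then $i(y-y') = i(y') + i(-y') = *$, and so $y-y' \in K$.

The image of $f$ in $[I,J^1_{n+1}]$ has the form $i(y)$. The relation $f\psi_k = \psi_kf$ gives $i(ky) = i(k^ny)$. Hence $(k^n-k)y \in K$ for all $k \geq 0$. Since
$$ \sum_{k=0}^n (-1)^{n-k}\binom nk (k^n-k) = n! $$
is a unit in $\Lambda$, we get $y \in K$. Thus $\nu(f) \geq n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lifting thm}]
Combine Propositions \ref{coH prop} and \ref{KP prop}(b). For the last statement, note that each $\Sigma f_i$ is a $TQ$--null co-H-map.
\end{proof}

\subsection{Splitting off a $TQ$--null factor}

All of our factorizations come from the following variant of the fiber--cofiber construction. Form the cofiber sequence of algebras
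$$ J \xra{h} ZJ \ra CJ \xra{\delta} \Sigma J. $$
The map $TQ(h)$ is a split monomorphism, so $\delta$ is $TQ$--null.

\begin{lem} \label{factor lem}
Let $F$ be an endofunctor of algebras with $F(*) \simeq *$, equipped with a natural transformation to the identity. Suppose that $f: I \ra J$ has a lift $\tilde f: I \ra F(J)$ for which $F(h)\tilde f$ is null. Then $\Sigma f \simeq \delta g$, for a map $g: \Sigma I \ra CJ$ that lifts to $F(CJ)$.
\end{lem}

\begin{proof}
A null homotopy of $F(h)\tilde f$ gives the first of the maps of diagrams
\begin{align*}
(* \la I \ra *) &\longrightarrow (* \la F(J) \ra F(ZJ)) \\
&\longrightarrow (* \la J \ra ZJ) \longrightarrow (* \la J \ra *).
\end{align*}
Taking pushouts, we get maps $\Sigma I \ra X \ra CJ \xra{\delta} \Sigma J$ with composite $\Sigma f$. The middle map factors through $F(CJ)$.
\end{proof}

\subsection{Adams filtration} \label{adams sec}

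Let $\Gamma_0$ be the identity functor, and let $\Gamma_s(J)$ be the fiber of $\Gamma_{s-1}(h): \Gamma_{s-1}(J) \ra \Gamma_{s-1}(ZJ)$. We say that $f: I \ra J$ has {\em Adams filtration $s$} if it lifts to $\Gamma_s(J)$. The algebra $\Gamma_s(J)$ is the total fiber of the $s$--cube of cofaces in the cosimplicial resolution $J \ra Z^{\bullet+1}J$. It is therefore the fiber of $J \ra \mathrm{Tot}_{s-1}Z^{\bullet+1}J$ \cite[\S 2]{CH}, so this is the usual notion.

\begin{prop} \label{adams prop}
Let $s \geq 1$. If $f$ has AQ-filtration $s$, then it has Adams filtration $s$. If $f$ has Adams filtration $s$, then $\Sigma^{s-1}f$ has AQ-filtration $s$.
\end{prop}

\begin{proof}
We use induction on $s$. The case $s=1$ holds because $\Gamma_1(J) = J^2$.

Suppose $f = f'g$, where $f'$ is $TQ$--null and $g$ lifts to a map $\tilde g$ into $\Gamma_{s-1}$ of its target. Then $\Gamma_{s-1}(f')\tilde g$ lifts $f$. It lifts further to $\Gamma_s(J)$, since $hf'$ is null.

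Conversely, if $f$ lifts to $\Gamma_s(J)$, then Lemma \ref{factor lem} gives $\Sigma f = \delta g$, with $g$ of Adams filtration $s-1$. Now apply the inductive hypothesis to $g$.
\end{proof}

\begin{rem}
When $(p-1)!$ is invertible, it follows that Adams filtration $s$ implies $\nu(\Sigma^sf) \geq p^s$, for any operad. This hypothesis is strictly weaker than that of \cite{KP}. For commutative algebras over $\mathbb Q$, grade $\PP_0$ by giving its generator $x$ weight one. Then $(Z\PP_0)^2$ is concentrated in weight $2$, because $\mathbb Q[x]/(x^2)$ is a hypersurface. So the map $x \mapsto x^3$ has Adams filtration $2$, although its order is $3$.
\end{rem}

\section{Application to commutative algebras over a field} \label{field sec}

Now let $\Oo = \Com$ be the nonunital commutative operad, and let $R = H\kk$, where $\kk$ is a field of characteristic $p$.

\subsection{The filtration of a trivial algebra}

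The following calculation will be made in \S\ref{deferred sec}.

\begin{prop} \label{exterior prop}
Let $A = z(\Sigma^d\kk)$, with $d$ odd. For every $m \geq 1$, the map $A^{pm+1} \ra A^{m+1}$ is zero on homotopy groups.
\end{prop}

To apply Lemma \ref{factor lem}, we need a null homotopy of algebra maps, and we need it for all trivial algebras. The next two lemmas make these improvements.

\begin{lem} \label{loop lem}
With $A$ and $m$ as above, $\Omega(A^{pm+1}) \ra \Omega(A^{m+1})$ is null as a map of algebras.
\end{lem}

\begin{proof}
Let $B = A^{m+1}_{pm+1}$. We first show that $h: \Omega B \ra Z\Omega B$ is injective on homotopy groups. An element of the kernel is a $TQ$--null map $g: \PP_e \ra \Omega B$. By Proposition \ref{coH prop}, $\nu(\Sigma g) \geq p$, so the adjoint $\Sigma\PP_e \ra \Sigma\Omega B \ra B$ of $g$ lifts to $B^p$. But $B^p \ra B$ is null by Proposition \ref{KP prop}(c). Thus $g$ is null.

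By Proposition \ref{exterior prop}, $A^{m+1} \ra B$ is also injective on homotopy groups. Let $M$ be the module underlying $\Omega(A^{m+1})$. Since $\kk$ is a field, we can choose a module map $TQ(\Omega B) \ra M$ such that the composite
$$ \Omega(A^{m+1}) \ra \Omega B \ra Z\Omega B \ra zM $$
is an equivalence. This equivalence of algebras factors through $\Omega B$, so its composite with $\Omega(A^{pm+1}) \ra \Omega(A^{m+1})$ is null.
\end{proof}

\begin{lem} \label{all V lem}
For every $\kk$--module $V$ and every $m \geq 1$, the composite
$$ \Sigma^2\big((zV)^{pm+1}\big) \xra{\epsilon} (z\Sigma^2V)^{pm+1} \ra (z\Sigma^2V)^{m+1} $$
is null as a map of algebras.
\end{lem}

\begin{proof}
Write $F(V) = (zV)^{pm+1}$ and $G(V) = (zV)^{m+1}$, and call the composite $\omega_V$.

Suppose first that $\pi_*V$ is one dimensional. Choose $j \in \{1,2\}$ so that $\Sigma^jV$ lies in an odd degree. By Lemma \ref{loop lem}, any map from a suspension to $F(\Sigma^jV)$ becomes null in $G(\Sigma^jV)$. So $\Sigma^jF(V) \ra G(\Sigma^jV)$ is null, and hence so is $\omega_V$.

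For a module map $a: V \ra W$, put
$$ \omega(a) = \omega_W \circ \Sigma^2F(a) = G(\Sigma^2a) \circ \omega_V. $$
The function $a \mapsto \omega(a)$ is the effect on $\pi_2$ of the pointed map
$$ \Map(V,\Sigma^2W) \ra \Map(F(V),G(\Sigma^2W)), $$
so it is additive. It vanishes on maps that factor through a one dimensional module.

Now write a general $V$ as the last term of a continuous well ordered chain of summands $a_\beta: V_\beta \ra V$, starting from $0$ and adding one dimension at each step. Let $N_\beta$ be the space of null homotopies of $\omega(a_\beta)$. Since $\Sigma^2F$ preserves filtered colimits, $N_\beta = \lim_{\gamma<\beta}N_\gamma$ at limit ordinals.

If $N_\beta$ is nonempty, then so is $N_{\beta+1}$, by additivity. In that case, $\pi_0N_{\beta+1} \ra \pi_0N_\beta$ is a map of torsors over the homomorphism
$$ [\Sigma^3F(V_{\beta+1}),G(\Sigma^2V)] \ra [\Sigma^3F(V_\beta),G(\Sigma^2V)]. $$
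This is onto, because $V_\beta$ is a retract of $V_{\beta+1}$. So every null homotopy extends to the next stage, and transfinite recursion gives a null homotopy of $\omega_V$.
\end{proof}

\subsection{The converse to the lifting theorem}

\begin{prop} \label{step prop}
Let $m \geq 1$. If $\nu(f) > pm$, then $\Sigma^3f \simeq \delta g$, where $\delta$ is $TQ$--null and $\nu(g) > m$.
\end{prop}

\begin{proof}
Choose a lift $I \ra J^{pm+1}$ of $f$. The composite
$$ \tilde f: \Sigma^2I \ra \Sigma^2(J^{pm+1}) \xra{\epsilon} (\Sigma^2J)^{pm+1} \ra (\Sigma^2J)^{m+1} $$
is a lift of $\Sigma^2f$. Let $V = TQ(J)$. The unit $h$ for $\Sigma^2J$ factors as $\Sigma^2J \ra \Sigma^2zV \xra{\epsilon} z\Sigma^2V$. By naturality, the composite of $\tilde f$ with $(\Sigma^2J)^{m+1} \ra (z\Sigma^2V)^{m+1}$ therefore factors through the null map of Lemma \ref{all V lem}. Now apply Lemma \ref{factor lem} to $\Sigma^2f$ and the functor $X \mapsto X^{m+1}$.
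\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
We prove the last statement by induction on $s$. If $\nu(f)>1$, then $f$ is $TQ$--null. If $s \geq 2$ and $\nu(f) > p^{s-1}$, then Proposition \ref{step prop} gives $\Sigma^3f = \delta g$ with $\nu(g) > p^{s-2}$. By induction, $\Sigma^{3s-6}g$ has AQ-filtration $s-1$. So $\Sigma^{3s-3}f$ has AQ-filtration $s$.

Thus (d) implies (a). By Theorem \ref{lifting thm}, (a) implies (c), which plainly implies (d). Finally, (a) and (b) are equivalent by Proposition \ref{adams prop}.
\end{proof}

\subsection{Examples}

\begin{ex} \label{sharp ex}
The filtration of a free algebra is its filtration by extended powers. So the self map $x \mapsto x^n$ of $\PP_0$ has order exactly $n$.

Let $q_j$ be the self map of $\PP_{-j}$ given by the Dyer--Lashof operation $Q^0$. These operations commute with suspension, so $\Sigma^jq_j = q_0$, which is the map $x \mapsto x^p$. In particular, $q_0$ is a co-H-map. Composing $t$ copies of $q_0$ with $s-t$ copies of $x \mapsto x^2$ shows that the bound $2^{s-t}p^t$ is attained.

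The coproduct $f = \bigvee_{j \geq 0}q_j^{\circ s}$ has AQ-filtration $s$, and every suspension of $f$ has $q_0^{\circ s}$ as a retract. So no suspension of $f$ has order greater than $p^s$.
\end{ex}

\begin{ex}
The suspensions in Theorem \ref{main thm} cannot be omitted. For $p$ odd, $x \mapsto x^{2^s}$ has AQ-filtration $s$ and order less than $p^s$. For $p=2$ and $s \geq 2$, the map $x \mapsto x^{2^{s-1}+1}$ has order strictly between $2^{s-1}$ and $2^s$, so it does not have AQ-filtration $s$.
\end{ex}

\begin{ex} \label{operad ex}
Let $r \geq 1$, and replace $\Com$ by the operad with $\Oo(1) = \Oo(p^r) = S$ and all other terms trivial. Then $J^2$ is always a trivial algebra. By Remark \ref{two stage rem}, every map of AQ-filtration $2$ is null.

The classes $(Q^0)^rx \in \pi_{-j}D_{p^r}(\Sigma^{-j}\kk)$ still define self maps of the free algebras $\PP_{-j}$. Their coproduct has order $p^r$, and, as in Example \ref{sharp ex}, none of its suspensions is null.
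\end{ex}

\section{The deferred calculation} \label{deferred sec}

Here we prove Proposition \ref{exterior prop}. By change of rings, we may assume that $\kk = \F_p$. Let $x$ generate $\pi_dA$, and let $T = TQ(A)$.

\subsection{Filtered modules}

A filtered module is a tower of $\kk$--modules $\bM = (F^0 \la F^1 \la \cdots)$. These form a symmetric monoidal category under Day convolution. We write $\gr^a\bM = \pi_*(F^a/F^{a+1})$.

Let $S(a)$ denote any shift of the tower that is $\kk$ in stages $n \leq a$ and zero in higher stages. For $a<b$, an {\em interval} $C(a,b)$ is the cofiber of the evident map $S(a) \ra S(b)$. Its $n$th stage is nonzero exactly when $a < n \leq b$. Its associated graded has generators $u \in \gr^a$ and $v \in \gr^b$, with $|u| = |v|+1$. Since we work over a field, a filtered module with $F^0 = 0$, and with $F^n = 0$ for large $n$, is a direct sum of intervals.

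We have $C(a,b) \otimes S(c) = C(a+c,b+c)$. If $b-a \leq b'-a'$, then
$$ C(a,b) \otimes C(a',b') \simeq C(a+a',b+a') \oplus C(a+b',b+b'). $$
Indeed, $C(a,b) \otimes S(a') \ra C(a,b) \otimes S(b')$ is null, as its source and target lie in the same degree and in disjoint sets of stages.

Call $C(a,b)$ {\em short} if $b \leq pa$, and {\em strictly short} if $b<pa$. The product of a short interval with another short interval, or with $S(c)$ for $c \geq 1$, is a sum of strictly short intervals. In a short interval, $F^{pm+1}$ and $F^{m+1}$ are never both nonzero.

Let $\bA$ be the tower $\kk \oplus A \la A^1 \la A^2 \la \cdots$. It is the realization of a simplicial filtered $E_\infty$ algebra, whose $j$th term is the free unital algebra on $\Com^{\circ j}A$ placed in filtration one. So $\bA$ is a filtered $E_\infty$ algebra, and its associated graded algebra is free on $T$, with $\gr^n\bA = \pi_*D_nT$. Proposition \ref{exterior prop} follows from the next result.

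\begin{prop} \label{short prop}
$\bA$ is the direct sum of $S(0)$, $S(1)$, and short intervals.
\end{prop}

We give $x$ weight one. This grades everything in sight, and all classes and maps below are homogeneous. As $A^n$ lies in weights at least $n$, the filtration is finite in each weight.

\subsection{Dyer--Lashof operations}

For $p=2$, put $\theta^e = Q^e$. For $p$ odd, put $\theta^{2i} = Q^i$ and $\theta^{2i-1} = \beta Q^i$. The degree $|\theta^e|$ is a strictly increasing function of $e$. The composite $\theta^a\theta^b$ is {\em admissible} if $a \leq b + |\theta^b|$. We write $\lambda y = \theta^{|y|}y$. A monomial is {\em truncated} if all its exponents are less than $p$, and classes of odd degree have exponent at most one.

We use the following facts, from \cite[Thms.~III.1.1 and IX.2.1]{BMMS}.

\smallskip

\noindent{\bf (i)} \ The operation $\theta^e$ is linear, and it vanishes on classes of degree greater than $e$. If $p=2$ or $|y|$ is even, then $\lambda y = y^p$.

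\noindent{\bf (ii)} \ An inadmissible composite $\theta^a\theta^b$ is a linear combination of admissible composites $\theta^{a'}\theta^{b'}$. For degree reasons, these have $b'>b$.

\noindent{\bf (iii)} \ Let $P \subset \gr\bA$ be the span of all iterated operations on $\pi_*T$. It has a basis consisting of the admissible composites applied to a basis of $\pi_*T$, in which each $\theta^e$ acts on a class of degree at most $e$. The truncated monomials in any homogeneous basis of $P$ form a basis of $\gr\bA$.

\smallskip

The usual form of (iii) says that $\gr\bA$ is the free graded commutative algebra on those admissible basis elements that are not $p$th powers. This gives our last assertion for the admissible basis. To pass to other bases, filter by the number of factors from $P$. Since $P$ is closed under $p$th powers, the associated graded algebra is the truncated symmetric algebra on $P$.

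Given $u \in \gr^a\bA$ and $v \in \gr^b\bA$, write $u \tg v$ if some map $C(a,b) \ra \bA$ takes the two generators to $u$ and to a nonzero scalar multiple of $v$. In that case $v$ lifts to $\pi_*F^b\bA$. Also, $uy \tg vy$ for any $y \in \gr^c\bA$ that lifts to $\pi_*F^c\bA$.

We need a version of the Kudo transgression theorem. For $p=2$, compare \cite{KM}.

\begin{lem} \label{kudo lem}
Suppose that $u \tg v$.

\noindent{\bf (a)} \ $\theta^eu \tg \theta^ev$ for $e \geq |u|$.

\noindent{\bf (b)} \ If $p$ is odd and $|u|$ is even, then $u^i \tg u^{i-1}v$ for $1 \leq i<p$, and $u^{p-1}v \tg \lambda v$.
\end{lem}

\begin{proof}
A map $C = C(a,b) \ra \bA$ induces maps $D_iC \ra \bA$. Each $D_iC$ is a sum of intervals, since $F^0D_iC = D_iF^0C = 0$. In the situation of (b), $\gr D_iC$ has basis $u^i$, $u^{i-1}v$ for $i<p$, so $D_iC$ is a single interval.

A basis of $\gr D_pC$ consists of the $\theta^eu$ with $e \geq |u|$, the $\theta^ev$ with $e \geq |u|-1$, and exactly one mixed monomial, which is $u^{p-1}v$ or $uv^{p-1}$. There is at most one basis element of each degree and filtration. Each $\theta^ev$ lies in the top filtration, so it is the upper generator of an interval. No $\theta^eu$ has the right degree to be paired with $\lambda v$, which must therefore be paired with the mixed monomial. Degrees then force $\theta^ev$ to be paired with $\theta^eu$ for $e \geq |u|$.
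\end{proof}

\subsection{Words and symbols}

A {\em word} is a sequence of integers $w = (e_1,\dots,e_r)$, with $r \geq 0$. Its weight is $p^r$. Words of the same length are ordered lexicographically, reading from the right. Put
$$ l_j = e_j - d - \sum_{i>j}|\theta^{e_i}|. $$
These integers determine $w$, and $\theta^{e_j}\theta^{e_{j+1}}$ is admissible exactly when $l_j \leq l_{j+1}$. Call $w$ {\em descending} if $l_1 > \dots > l_r \geq 0$.

A {\em symbol} is a pair $(w,i)$, with $0 \leq i \leq r$, such that
$$ r-i \leq l_1 \leq \dots \leq l_i \quad\text{and}\quad l_{i+1} > \dots > l_r \geq 0. $$
The first condition is vacuous if $i=0$, and the second if $i=r$. A symbol is a {\em source} if $i<r$, and either $i=0$ or $l_i \leq l_{i+1}$.

If $u = (w,i)$ is a source, then $u^+ = (w,i+1)$ is a symbol. (When $i=0$, this uses the fact that a descending word has $l_1 \geq r-1$.) If $(w,i)$ is a symbol with $i \geq 1$, let $\lambda(w,i)$ be the symbol $(w',i+1)$, where $w'$ is obtained from $w$ by prefixing the letter whose value of $l$ is $r-i$.

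\begin{lem} \label{matching lem}
The assignment $(j,u) \mapsto \lambda^ju^+$, where $j \geq 0$ and $u$ is a source, is a bijection onto the set of nonsources with nonempty word.
\end{lem}

\begin{proof}
These nonsources are the symbols $(w,i)$ with $i \geq 1$, and with either $i=r$ or $l_i > l_{i+1}$. Among them, the symbols $u^+$ are exactly those with $i=1$ or $l_1 > r-i$. The others have $i \geq 2$ and $l_1 = r-i$, and these are exactly the images under $\lambda$ of shorter nonsources with $i \geq 1$. Now use induction on the length.
\end{proof}

We will prove the following statement by induction on the weight.

\begin{lem} \label{basis lem}
$\pi_*T$ has a basis of classes $[w]$, indexed by the descending words, with $[\emptyset] = x$. The class $[w]$ has weight $p^r$ and degree $d + r + \sum_j|\theta^{e_j}|$. Identify the symbol $(w,i)$ with the class
$$ \theta^{e_1}\cdots\theta^{e_i}[e_{i+1},\dots,e_r] \in \gr^{p^i}\bA. $$
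Then, for each nonempty descending $w$, we have $[w] \tg v_w$, where $v_w$ is the sum of $(w,1)$ and a linear combination of symbols $(w',1)$ with $w'>w$.
\end{lem}

\subsection{A model for the filtration} \label{model sec}

Suppose that Lemma \ref{basis lem} is known in weights less than $n$, where $2 \leq n \leq \infty$. Call $(w,i)$ {\em available} if $p^{r-i}<n$. By (iii), the available symbols form a basis for the part of $P$ generated by the classes of $\pi_*T$ of weight less than $n$.

In a given weight and degree, only finitely many words have all $l_j \geq 0$. So (i) and (ii) show that an expression $\theta^{e_1}\cdots\theta^{e_i}[e_{i+1},\dots,e_r]$ that is not a symbol is a linear combination of symbols with larger words. We say that an element of $P$ has {\em leading term} $(w,i)$ if it is the sum of $(w,i)$ and such a linear combination.

Let $u = (w,i)$ be an available source. By Lemma \ref{kudo lem}(a),
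$$ u \tg v(u), \quad\text{where } v(u) = \theta^{e_1}\cdots\theta^{e_i}v_{(e_{i+1},\dots,e_r)}. $$
We call the corresponding interval $C(p^i,p^{i+1})$ {\em basic}. The element $\lambda^jv(u) \in P$ has leading term $\lambda^ju^+$.

Write $v = v(u)$. If $p=2$ or $|u|$ is odd, we have
$$ uv^j \tg v^{j+1} \qquad (j \geq 0). $$
Otherwise, $y = \lambda v$ has even degree, and Lemma \ref{kudo lem}(b) gives
$$ u^ky^j \tg u^{k-1}vy^j \quad\text{and}\quad u^{p-1}vy^j \tg y^{j+1} \qquad (1 \leq k<p,\ j \geq 0). $$
In either case, each nonconstant truncated monomial in $u, v, \lambda v, \lambda^2v, \dots$ appears exactly once. Let $\mathbf N_u \ra \bA$ be the sum of the corresponding intervals. All but the basic one are strictly short.

The class $x$ gives a map $S(1) \ra \bA$. Multiplication now defines a map
$$ \bM = (S(0) \oplus S(1)) \otimes \bigotimes_u (S(0) \oplus \mathbf N_u) \longrightarrow \bA. $$
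Here $u$ runs through the available sources, and the infinite tensor product is the colimit of the finite ones. By construction,

\smallskip

\noindent{\bf (M1)} \ $\bM$ is the direct sum of $S(0)$, $S(1)$, the basic intervals, and strictly short intervals.

\noindent{\bf (M2)} \ A basis of $\gr\bM$ is carried to the truncated monomials in the elements $x$, $u$, and $\lambda^jv(u)$. The basic intervals account for the monomials $u$ and $v(u)$, and the other summands span the rest.

\smallskip

\begin{proof}[Proof of Lemma \ref{basis lem}]
In weight one, $\pi_*T$ is spanned by $x$. Let $2 \leq n<\infty$, assume the lemma in lower weights, and form $\bM$ as above. From now on we work in weight $n$.

Let $W$ be the set of descending words of weight $n$, which is empty unless $n$ is a power of $p$. By Lemma \ref{matching lem}, each available symbol of weight at most $n$ is the leading term of exactly one of the elements $x$, $u$, $\lambda^jv(u)$, except for the symbols $(w,1)$ with $w \in W$. It follows from (iii) and (M2) that $\gr^a\bM \ra \gr^a\bA$ is an isomorphism for $a \geq 2$ with $a \neq p$. For $a=p$ it is injective, and the $(w,1)$ with $w \in W$ give a basis of its cokernel. In particular, $F^a\bM \simeq F^a\bA$ for $a>p$.

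Fix $w \in W$ and put $t = (w,1)$. We claim that some class
$$ v_w = t - \sum_u c_uu $$
lifts to $\pi_*F^p\bA$, where the sum is over sources $u = (w',1)$ with $w'>w$.

If $w$ has length one, then $t = \theta^{e_1}x$ already lifts, because $x$ lifts to $\pi_*F^1\bA$. Otherwise, Lemma \ref{kudo lem}(a) gives
$$ t \tg t' = \theta^{e_1}v_{(e_2,\dots,e_r)}. $$
Since $\theta^{e_1}\theta^{e_2}$ is inadmissible, $t'$ is a linear combination of symbols with words larger than $w$. Let $\partial: \gr^p\bA \ra \pi_{*-1}F^{p+1}\bA$ be the boundary map. Then $\partial t$ is the image of a class
$$ y \in \pi_*F^{p^2}\bA = \pi_*F^{p^2}\bM $$
that represents a multiple of $t'$.

Decompose $y$ according to (M1). An interval $C(a,b)$ can contribute only if $a<p^2 \leq b$. If $a>p$, its contribution dies in $F^{p+1}$. If $a \leq p$, the interval is not strictly short, so it is the basic interval of a source $u = (w',1)$. Hence $\partial t = \sum_u c_u\partial u$. By (M2), $c_u$ can be nonzero only if $v(u)$ occurs in the expansion of $t'$ in our monomial basis. Considering leading terms, we see that this forces $w'>w$. The claim follows.

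Choose lifts $\tilde v_w \in \pi_*F^p\bA$. Together they give a map
$$ \bM \oplus \bigoplus_{w \in W}S(p) \ra \bA $$
that is an isomorphism on $\gr^a$ for all $a \geq 2$, and thus an equivalence on $F^2$. In weight $n$ we have $\gr^1\bM = 0$, so every interval of $\bM$ has $a \geq 2$, and $F^2\bM = 0$. The images of the $\tilde v_w$ therefore form a basis of $\pi_*A^2$ in weight $n$.

Finally, $A$ vanishes in weight $n$, so the boundary map $\pi_{*+1}T \ra \pi_*A^2$ is an isomorphism there. Let $[w]$ be the class corresponding to $\tilde v_w$. These classes form a basis, have the stated degrees, and satisfy $[w] \tg v_w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{short prop}]
Take $n = \infty$ in the construction of $\bM$. By Lemma \ref{matching lem}, the elements $x$, $u$, $\lambda^jv(u)$ form a basis of $P$. By (iii) and (M2), $\gr\bM \ra \gr\bA$ is an isomorphism. The filtrations are finite in each weight, so $\bM \simeq \bA$. Now use (M1).
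\end{proof}

\appendix

\section{Proof of Theorem \ref{counter thm}} \label{app}

We first fix $j \geq 0$, and find a ring $R_j$ and a map $f_j$ of $R_j$--algebras such that $\nu(f_j) \geq 3$, but $\Sigma^jf_j$ does not have AQ-filtration $2$.

Let $r = j+2$, $E = (\Z/2)^r$, and $n = 2^r$. Regard $\Sigma_n$ as the group of permutations of the set $E$, so that it contains $E$ as the group of translations. Let $\Pi_m$ be the poset of partitions of $E$ with at least $m$ blocks, and let $\hat 0$ be the discrete partition. Put
$$ K_m = |\Pi_m|/|\Pi_m - \{\hat 0\}|. $$
Let $V$ be a module, placed in weight one. Unwinding the bar construction shows that the weight $n$ summand of $(zV)^m$ is $(K_m \sm V^{\sm n})_{h\Sigma_n}$.

The assembly map of this functor is induced by the diagonal of a sphere. So, if $\rho$ is the reduced permutation representation, the weight $n$ summand of $(zV)^3 \ra \Omega^j((z\Sigma^jV)^2)$ is induced by the inclusion
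$$ \phi: K_3 \ra K_2 \ra K_2 \sm S^{j\rho}. $$

\begin{lem} \label{BU lem}
No odd multiple of $\phi$ is zero in the genuine $E$--equivariant stable homotopy category.
\end{lem}

\begin{proof}
We first describe some fixed point spaces. The $E$--invariant partitions are the partitions into cosets of a subspace. So $K_2^E$ is the suspension of the Tits building of $E$. By the Solomon--Tits theorem \cite{S}, it is a nontrivial wedge of $(r-1)$--spheres.

Let $H \subset E$ be a hyperplane. Suppose that an $H$--invariant partition relates an element of $H$ to an element outside $H$, and let $g$ be their difference. Then it relates $e$ to $e+g$ for all $e \in E$, and so it is $E$--invariant. Any other $H$--invariant partition refines the partition $\pi_H$ into the two cosets of $H$. Thus taking the join with the translates of a partition defines a closure operator on $\Pi_2^H$, with image $\Pi_2^E$. It follows that $K_2^E \ra K_2^H$ is an $E/H$--equivalence.

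For a poset $L$ with least and greatest elements, let $\|L\|$ be the quotient of $|L|$ by the chains that omit one of these. Then $K_2/K_3$ is the wedge of the spaces $\|[\hat 0,\pi]\|$, where $\pi$ has two blocks. The summands preserved by $E$ are the spaces $Y_H = \|[\hat 0,\pi_H]\|$. If $L$ is the lattice of subspaces of $H$, then
$$ Y_H^H = \|L \times L\| = \|L\| \sm \|L\|, $$
with $E/H$ exchanging the factors. Also, $Y_H^E = \|L\|$ is a wedge of $(r-1)$--spheres, again by \cite{S}.

Now suppose that an odd multiple of $\phi$ is zero. Then that multiple of $K_2 \ra K_2 \sm S^{j\rho}$ factors through a stable map $q: K_2/K_3 \ra K_2 \sm S^{j\rho}$. On geometric $E$--fixed points, $q$ is onto in mod $2$ homology. So, for some $H$, there are maps $a$ and $b$ such that
$$ S^{r-1} \xra{a} Y_H^E \xra{\Phi^Eq} K_2^E \xra{b} S^{r-1} $$
has odd degree. Let $\sigma$ be the sign representation of $E/H$. Composing $\Phi^Hq$ with $a \sm a$ and with $b$, we obtain a stable $E/H$--map
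$$ S^{r-1} \sm S^{(r-1)\sigma} \ra S^{r-1} \sm S^{j\sigma} $$
that has odd degree on fixed points. Since $r-1>j$, this map kills the Thom class in mod $2$ Borel cohomology, and hence is zero in that cohomology. By the localization theorem, its degree on fixed points is even, a contradiction.
\end{proof}

\begin{lem} \label{ring lem}
There is a $2$--local commutative $S$--algebra $R_j$, and an $R_j$--module $V$, such that $(\phi \sm V^{\sm n})_{h\Sigma_n}$ is not null.
\end{lem}

\begin{proof}
The Segal conjecture \cite{AGM,C} implies that $Y^E \ra Y^{hE}$ is a $2$--adic equivalence for every finite $E$--spectrum $Y$. By Lemma \ref{BU lem}, the $2$--completion of $\phi$ is therefore essential as a map of local systems of spectra on $BE$.

The spectrum of such maps is the limit over $N$ of the corresponding spectra for local systems of $\tau_{\leq N}S^\wedge_2$--modules on a finite $N$--skeleton of $BE$. These have finitely generated $\Z_2$--modules as homotopy groups, so there is no $\lim^1$ term. Hence there is a truncation $U = \tau_{\leq N}S^\wedge_2$, and a finite skeleton $X$, such that $\phi \sm U$ is essential in the category $\mathcal C$ of local systems of $U$--modules on $X$.

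The unit of $\mathcal C$ is compact. Let $R_j$ be its endomorphism algebra. The category of $R_j$--modules is then equivalent, as a symmetric monoidal category, to the localizing subcategory of $\mathcal C$ generated by the unit.

Let $G$ be the fiber of $S \ra S[1/2]$, and let $V \in \mathcal C$ be the restriction of $G \sm U \sm E_+$. This is a colimit of shifts of the objects $U/2^i \sm E_+$. Each of these has finitely many nonzero homotopy groups, all of them finite $2$--groups. Since $E$ is a $2$--group, each is built from finitely many shifts of the constant system $H\F_2$. So $V$ lies in the subcategory just described, and we may regard it as an $R_j$--module.

Inside the set $E^n$, the bijections form a single free $\Sigma_n$--orbit, and this orbit is preserved by $E$. It splits off $\phi \sm G^{\sm n} \sm U$ as a summand of $(\phi \sm V^{\sm n})_{h\Sigma_n}$. The equivariant map $G^{\sm n} \ra S$ is a $2$--adic equivalence, so this summand has $2$--completion $\phi \sm U$. It is therefore essential.
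\end{proof}

\begin{proof}[Proof of Theorem \ref{counter thm}]
Take $R_j$ and $V$ as in Lemma \ref{ring lem}. Put $A' = z\Sigma^jV$ and $A = zV = \Omega^jA'$. Let $W'$ be the weight $n$ summand of $TQ(A')$, and let $J'$ be the fiber of $A' \ra zW'$. Put $J = \Omega^jJ'$, and let $f_j: J^3 \ra J$ be the natural map. Clearly $\nu(f_j) \geq 3$.

We claim that $f_j$ is essential. With $W = \Sigma^{-j}W'$, the algebra $J$ is the fiber of a composite $A \ra ZA \ra zW$, whose second map is given in weight $n$ by the assembly map. Passing to fibers gives $\gamma: A^2 \ra J$. In weight $n$, the composite $A^3 \ra A^2 \xra{\gamma} J$ is thus the essential map of Lemma \ref{ring lem}.

Next, the natural map $J^2 \ra J$ is homotopic to $J^2 \ra A^2 \xra{\gamma} J$. Indeed, these two lifts of $J^2 \ra A$ correspond to two null homotopies of the composite $J^2 \ra ZJ \ra zW$. One comes from a null homotopy of the second map, and the other from a null homotopy of the first, so they are homotopic. Finally, $J \ra A$ is an equivalence in weights less than $n$, so $J^3 \ra A^3$ is an equivalence in weight $n$. This proves the claim.

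If $\Sigma^jf_j$ had AQ-filtration $2$, then so would the adjoint $\Sigma^j(J^3) \ra J'$ of $f_j$. By Remark \ref{two stage rem}, this adjoint would be null, contradicting the claim.

Now let $R = \prod_jR_j$. Each $R_j$ is obtained from $R$ by inverting an idempotent, so smash products of $R_j$--modules are the same over $R$ as over $R_j$. Let $f = \bigvee_jf_j$, formed in $R$--algebras. Then $\nu(f) \geq 3$, and $R_j \sm_R f \simeq f_j$. Change of rings preserves suspensions and $TQ$--null maps. So no suspension of $f$ has AQ-filtration $2$.

It remains to raise the order to $4$, which we do by a standard transfer argument. For a $2$--local module $M$, the projection $(M^{\sm 3})_{h\Sigma_2} \ra D_3M$ is a split epimorphism. The diagonal $S^1 \ra S^3$ is $\Sigma_2$--equivariantly null, so $\epsilon: \Sigma D_3M \ra D_3\Sigma M$ is null. Hence, for any $R$--algebra $B$, the composite $\Sigma(B^3) \ra (\Sigma B)^3 \ra (\Sigma B)^3_4$ is null. Thus $\nu(\Sigma f) \geq 4$, and $\Sigma f$ is the required map.
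\end{proof}

\end{document}
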